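# A short proof of the Kellerhals–Perren recursion, with computer-free proofs for the real poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellerhals and Perren found a recursion for the denominator of the growth series of a cocompact hyperbolic Coxeter group. We derive it from Euler's relation by one comparison of coefficients, and correct a misprinted factor. We also replace their computer-assisted study of the real poles in dimension four by proofs that can be checked by hand. These show that every finite-volume hyperbolic Coxeter polytope of dimension at least three has a Perron growth rate, and that every compact one of dimension four has exactly four positive poles, all simple.

## 1. Introduction

Let $\Delta\subset\mathbb H^n$, $n\ge2$, be a Coxeter polytope, compact unless stated otherwise. Let $(W,S)$ be its reflection group, with length function $\ell$ and growth series $f(x)=\sum_{w\in W}x^{\ell(w)}$. Let $\rho$ be the radius of convergence, so that $1/\rho$ is the growth rate. Write $\mathcal F$ for the family of subsets $T\subset S$ generating a finite group $W_T$, and $f_T$ for the growth polynomial of $W_T$. Put $[d]=1+x+\dots+x^{d-1}$.

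### Previous results

The main theorem of Kellerhals and Perren [KP, Theorem 2.5] is a recursion for the coefficients of $Q$ in the "complete form" $f=P/Q$, where $P=\prod[n_i]$. Their proof, inspired by [CLS], is the only one I know. It uses Steinberg's formula, the reciprocity theorem of Charney and Davis [CD], an inductive lemma on products of the $[d]$, and repeated differentiation, with separate calculations in low orders.

Their principal application [KP, Theorem 4.1] states the following for $n=4$ and $|S|\le6$.

1. $f$ is a quotient of coprime monic palindromic integer polynomials of equal degree.
2. $f$ has exactly four positive poles $x_1<x_2<x_2^{-1}<x_1^{-1}$, all simple.
3. The growth rate is a Perron number.
4. The non-real poles lie in the annulus with radii $x_2$ and $x_2^{-1}$.
5. $f$ has no negative pole, except for one group $G_{66}$, which has four, all simple.

The proof is a computer-assisted case analysis, sketched in [KP] and detailed in [Pe].

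Kellerhals and Perren conjectured (2) for all compact Coxeter 4-polytopes. It is known for right-angled ones [KP] and for some infinite families [ZZ, U]. The Perron property is conjectured for all finite-volume Coxeter polytopes (see [KL]). It is known for $n\le3$ [F, Pa, Y] and for $\infty$-spanned diagrams [KT], and has been checked by computer in many examples.

### What is new

**Section 2 proves the main theorem at full strength.** It uses no differentiation and no induction, and assumes neither Steinberg's formula nor reciprocity. It is independent of the later sections.

The later sections treat the application.

- Section 3 proves (3) in every dimension, and also for finite volume when $n\ge3$.
- Section 4 proves (1) and (2) for every compact Coxeter 4-polytope, with no classification of polytopes.
- Section 5 proves (5).

I do not reprove item (4) of the application. For the non-real poles I obtain only the wider annulus $x_1<|x|<x_1^{-1}$.

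### Standard facts

We use the following textbook facts (see [D, H]).

- **(F1)** The nonempty faces of a compact $\Delta$, including $\Delta$, correspond to the sets $T\in\mathcal F$. The correspondence reverses inclusion, and the face of $T$ has dimension $n-|T|$.
- **(F2)** The set $D(w)=\{s\in S:\ell(ws)<\ell(w)\}$ lies in $\mathcal F$, and is empty only for $w=1$. The elements with $D(w)\cap T=\emptyset$ have growth series $f/f_T$.
- **(F3)** For $T\in\mathcal F$ we have $f_T=\prod[d]$, where $d$ runs over the $|T|$ degrees of $W_T$.

## 2. The recursion formula

For a product $g=\prod_{i=1}^m[c_i]$ with $m\ge1$ and all $c_i\ge2$, put $c_X=\sum_{i\in X}c_i$ and define

$$C_k(g)=\#\{i:c_i>k\},\qquad E_j(g)=\sum_{X\subset\{1,\dots,m\},\ c_X>j}(-1)^{|X|+1},$$

$$\gamma_j(g)=E_j(g)+\sum_{i=0}^{j-1}\frac{E_i(g)}{(j-i)!}\prod_{l=1}^{j-i}(m-2+l).$$

Below, $\sum'$ runs over the $T\in\mathcal F$ with $t=|T|\ge2$, and $C_k=C_k(f_T)$.

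**Theorem 1** (Kellerhals–Perren). *Let $P=\prod_{i=1}^r[n_i]$ be any such product, for example the numerator of the complete form. Write $Q=P/f=1+\sum_{k\ge1}b_kx^k$, $N_k=C_k(P)$ and $P_k=(1/P)^{(k)}(0)$. Then $b_1=r-|S|$,*

$$2b_2=(-1)^{n+1}2|S|+{\sum}'(-1)^{n+t}\big(t(t+1)-2C_2\big)-r(r+1)+2N_2+2rb_1,$$

$$\begin{aligned}6b_3={}&(-1)^n6|S|+{\sum}'(-1)^{n+t}\big(-t(t+1)(t+2)+6(t+1)C_2-6C_3\big)\\&+r(r+1)(r+2)+6N_3-6(r+1)N_2+3\big(2N_2-r(r+1)\big)b_1+6rb_2,\end{aligned}$$

*and, for $k\ge4$,*

$$\begin{aligned}k!\,b_k={}&(-1)^{n+k+1}k!\,|S|+\sum_{j=1}^k\frac{k!}{(k-j)!}\gamma_j(P)P_{k-j}\\&+{\sum}'(-1)^{n+t+1}\sum_{j=1}^k\frac{k!}{(k-j)!}\gamma_j(f_T)\Big(\frac1{f_T}\Big)^{(k-j)}(0)\\&-kP_{k-1}b_1-\sum_{j=2}^{k-2}\frac{k!}{(k-j)!}P_{k-j}b_j+k!\,r\,b_{k-1}.\end{aligned}$$

*Proof.* Fix $w\in W$. Inclusion–exclusion, followed by Euler's relation for the face of $U$, gives

$$\sum_{\substack{T\in\mathcal F\\T\cap D(w)=\emptyset}}(-1)^{n-|T|}=\sum_{U\subset D(w)}(-1)^{|U|}\sum_{U\subset T\in\mathcal F}(-1)^{n-|T|}=\sum_{U\subset D(w)}(-1)^{|U|}.$$

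This is $1$ for $w=1$ and $0$ otherwise. Multiply by $x^{\ell(w)}$, sum over $w$, and use (F2):

$$\frac QP=\frac1f=\sum_{T\in\mathcal F}\frac{(-1)^{n-|T|}}{f_T}.\tag{2.1}$$

Let $\pi_k(g)$ be the coefficient of $x^k$ in $1/g$. For $k\ge1$, the coefficient of $x^k$ in (2.1) gives

$$b_k=(-1)^{n+k+1}|S|+{\sum}'(-1)^{n+t}\pi_k(f_T)-\pi_k(P)-\sum_{j=1}^{k-1}\pi_{k-j}(P)\,b_j.\tag{2.2}$$

It remains to read off $\pi_k(g)$ from $g=(1-x)^{-m}\prod(1-x^{c_i})$.

Modulo $x^4$ we have $1/g\equiv(1-x)^m\big(1+(m-C_2(g))x^2+(C_2(g)-C_3(g))x^3\big)$. Hence

$$\pi_1=-m,\quad 2\pi_2=m(m+1)-2C_2(g),\quad 6\pi_3=-m(m+1)(m+2)+6(m+1)C_2(g)-6C_3(g).$$

With (2.2) this gives $b_2$ and $b_3$. The coefficient of $x$ in $Qf=P$ gives $b_1$.

Expanding the product in full gives $g=(1-x)^{1-m}\sum_{X\neq\emptyset}(-1)^{|X|+1}[c_X]$. By the binomial series, $\gamma_j(g)$ is therefore the coefficient of $x^j$ in $g$. Thus $\pi_k(g)=-\sum_{j=1}^k\gamma_j(g)\pi_{k-j}(g)$. Substitute this for $\pi_k(f_T)$ and $\pi_k(P)$ in (2.2), and multiply by $k!$. ∎

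Euler characteristic counts like the first step are classical; compare [CD] and [D, Chapter 17].

**Misprints.** In the arXiv version of [KP], formula (2.27) has $j!/(j-i)!$ where $\gamma_j$ has $1/(j-i)!$, so that $j!$ is counted twice. It also has one $X$ in place of $Y$, and a misplaced closing parenthesis. The change of factor is necessary. For the right-angled pentagon, $P=[2]^2$ and $Q=1-3x+x^2$, but the printed factor gives $b_4=16$.

## 3. The dominant pole

In this section $\Delta$ is compact, or has finite volume and $n\ge3$. It is classical that $f=p/q$ with coprime $p,q\in\mathbb Z[x]$ and $q(0)=1$, that $\rho<1$, and that $\rho$ is a pole.

**Theorem 2.** *The pole $\rho$ is simple and is the only pole on $|x|=\rho$. Consequently $1/\rho$ is a Perron number.*

The consequence holds because $1/\rho$ is a root of the monic polynomial $x^{\deg q}q(1/x)$, whose other roots are then smaller in modulus.

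The proof uses Cannon's cone types [C] and a normalisation in the style of Patterson measures. Kolpakov and Talambutsa [KT] also use finite automata for this problem.

Work in the closed Klein ball and fix $o$ in the interior of $\Delta$. A *wall* is the mirror of a reflection of $W$. A *cap* is a relatively open subset $V$ of the closed ball that meets the boundary sphere. Put $W_V=\{w:wo\in V\}$, and write $Z(x)=\sum_{w\in Z}x^{\ell(w)}$ for $Z\subset W$.

Call a product $g\cdot v$ *reduced* if $\ell(gv)=\ell(g)+\ell(v)$. Length counts separating walls, so this means that no wall separates $o$ from both $g^{-1}o$ and $vo$. In particular, it holds if the segment $[o,gvo]$ meets the interior of $g\Delta$.

Say that $v$ and $v'$ have the same *type* if the same elements $g$ make $g\cdot v$ and $g\cdot v'$ reduced. We regard types as subsets of $W$. The type of a reduced product $g\cdot v$ depends only on $g$ and the type of $v$. So if left multiplication by $s\in S$ shortens the elements of a type $Z$, then $sZ$ is a union of types, and

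$$Z(x)=x\sum_{Z'\subset sZ}Z'(x).\tag{3.1}$$

**Lemma 3.** *There are finitely many types. Each infinite type contains $W_V$ for some cap $V$. Every cap satisfies $\liminf_{r\uparrow\rho}W_V(r)/f(r)>0$.*

*Proof.* Call a wall *elementary* if no other wall separates it from $o$. There are finitely many such walls [BH, Theorem 2.8]. For compact $\Delta$ this is immediate: the open half-spaces beyond the facets cover the sphere, so every sufficiently distant wall lies in one of them.

Among the walls separating $o$ from two given points, one nearest to $o$ is elementary. Hence the type of $v$ is determined by the region, cut out by the elementary walls, that contains $vo$. So there are finitely many types.

An infinite type therefore contains all the chambers of some region of infinite volume. This region is the part inside the ball of an open Euclidean convex polyhedron with finitely many sides. Since the volume is infinite, the polyhedron meets the sphere, and it defines the required cap.

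Finally, every $W$-orbit on the sphere is dense. So finitely many translates $g_iV$ cover the sphere, and hence all but finitely many points of $Wo$. Thus $f(r)\le O(1)+\sum_ir^{-\ell(g_i)}W_V(r)$, while $f(r)\to\infty$. ∎

*Proof of Theorem 2.* Let $\zeta\rho$ be a pole with $|\zeta|=1$. Along some sequence $r\uparrow\rho$, the limits

$$\nu(Z)=\lim Z(r)/f(r),\qquad\mu(Z)=\lim Z(\zeta r)/f(r)$$

exist for all types. Both vanish on finite types, and $\nu>0$ on infinite types by Lemma 3. From (3.1),

$$\nu(Z)=\rho\sum_{Z'\subset sZ}\nu(Z'),\qquad\mu(Z)=\zeta\rho\sum_{Z'\subset sZ}\mu(Z').\tag{3.2}$$

*Simplicity.* Let $z_k(Z)$ count the elements of length $k$ in $Z$. Choose $k_0$ larger than all lengths occurring in finite types. Choose $K$ so that $z_k(Z)\le K\rho^{-k}\nu(Z)$ for $k=k_0$ and all $Z$. By (3.1) and (3.2), this inequality persists for all $k\ge k_0$. Hence all poles on $|x|=\rho$ are simple. In particular, $\sum_Z\mu(Z)=\lim f(\zeta r)/f(r)\ne0$.

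*A maximum principle.* Put $h=\mu/\nu$ on infinite types, and choose $Z$ with $|h(Z)|$ maximal. Then $h(Z)\ne0$. By (3.2), $h(Z)/\zeta$ is an average, with positive weights, of the values $h(Z')$ for infinite $Z'\subset sZ$. By maximality these values all equal $h(Z)/\zeta$. Iterating along a reduced word for $g$ gives

$$h(Z)=\zeta^{\ell(g)}h(Z')\quad\text{if $v$ has infinite type $Z'$ and $g\cdot v\in Z$ is reduced.}\tag{3.3}$$

*Crossing one wall.* Take a cap $V$ with $W_V\subset Z$. Take a wall $M$ with an ideal point $\xi\in V$, and let $t$ be the reflection in $M$. The facets that tile $M$ fall into at most $|S|$ orbits under its stabiliser, so the stabiliser acts on $M$ with finite covolume. Hence there are chambers $g_k\Delta$ with a facet in $M$ and $g_ko\to\xi$.

Let $\xi_k$ be the endpoint of the ray from $o$ through $g_ko$. Both $\xi_k$ and $t\xi_k$ tend to $\xi$. Rays from $o$ and $to$ to a common ideal point approach each other, uniformly in that point. So for large $k$, with $g=g_k$, both rays to $\xi_k$ meet the interior of $g\Delta$.

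Consequently there is a cap $U\ni\xi_k$ such that, for all $y\in U$, the points $y,ty$ lie in $V$ and the segments $[o,y]$, $[to,y]$ meet the interior of $g\Delta$. Since $U$ contains infinitely many orbit points, some $v$ of infinite type has $gvo\in U$. Then $g\cdot v$ and $tg\cdot v$ are both reduced, and both lie in $Z$.

The chambers $g\Delta$ and $tg\Delta$ are adjacent, so $\ell(tg)=\ell(g)\pm1$. Now (3.3) gives $\zeta=1$. ∎

## 4. Positive poles in dimension four

From now on $\Delta$ is compact and $n=4$. Put $u=x+x^{-1}$.

**Theorem 4.** *The function $H=(u+2)^2/f$ is a rational function of $u$, and $H''(u)\ge2$ for $u\ge2$.*

**Corollary 5.** *Statements (1) and (2) hold for every compact Coxeter 4-polytope.*

*Proof of the corollary.* By (2.1), $1/f(1)$ is the orbifold Euler characteristic, which is positive by Gauss–Bonnet. So $H(2)>0$. By Theorem 2, the largest zero $\rho+\rho^{-1}$ of $H$ is simple. Since $H$ is positive to its right, it is negative just to its left. Strict convexity now gives exactly one further zero in $(2,\infty)$, also simple. This is (2).

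Since $f(x)=f(1/x)$ and $f(0)=1$, the polynomials $p,q$ have equal degree, and reversing their coefficients multiplies both by the same constant. Evaluation at $1$ shows that this constant is $1$. So they are palindromic, and hence monic. This is (1). ∎

Together with Theorem 2, this proves the Conjecture stated in [KP, §1] for $n=4$.

To prove Theorem 4 we split $H$ into contributions of faces, in the spirit of [Pa] and of the help functions of [KP].

### 4.1 A formula for H

With $x=e^{-\theta}$ and $m\ge2$, put

$$a_m=\frac{x-x^{m-1}}{1-x^m}=\cosh\theta-\sinh\theta\coth\frac{m\theta}2=\sum_{0<j<m/2}\frac{(4-t_j^2)/m}{u-t_j},\tag{4.1}$$

where $t_j=2\cos(2\pi j/m)$. The last expression is the partial fraction expansion. With $\lambda_\pm=u^2\pm u-1$,

$$a_2=0,\quad a_3=\frac1{u+1},\quad a_4=\frac1u,\quad a_5=a_4+\frac1{u\lambda_+},\quad a_6=\frac u{u^2-1},\quad a_8=a_4+\frac1{u(u^2-2)}.$$

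Let $\{k\}=\sinh k\theta/\sinh\theta$, a polynomial in $u$. Then $a_{2k}=\{k-1\}/\{k\}$.

Let $\mathcal K$ be the class of smooth, nonnegative, nonincreasing, convex functions on $[2,\infty)$. It is closed under sums and products, and contains $1/(u-t)$ for $t<2$. So it contains every $a_m$, and every $\{i\}/\{j\}$ with $1\le i\le j$. By the displayed values it also contains $a_m-a_3$ for $m=4,5,6,8$.

For $T\in\mathcal F$ define

$$R_T=\frac{(1+x)^{|T|}}{f_T}=\prod_d(1-xa_d),\qquad e_T=\sum_{U\subset T}(-1)^{|T|-|U|}R_U,$$

so that $R_T=\sum_{U\subset T}e_U$. The function $e_T$ is multiplicative over the components of the diagram. It is $0$ for $A_1$ and $-xa_m$ for the dihedral group $I_2(m)$.

The classical identity $1/f_U(1/x)=\sum_{U'\subset U}(-1)^{|U'|}/f_{U'}(x)$ [H, §1.11] and the binomial theorem give $e_T(1/x)=(-x)^{-|T|}e_T(x)$. We may therefore write

$$e_T=-x(1-x)\beta\quad(|T|=3),\qquad e_T=x^2\kappa\quad(|T|=4),\qquad\beta,\kappa\in\mathbb Q(u).$$

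By (2.1),

$$\frac{(1+x)^4}f=\sum_{U\in\mathcal F}e_U\sum_{U\subset T\in\mathcal F}(-1-x)^{4-|T|}.$$

The inner sum is $1$ for a vertex, $1-x$ for an edge, and $x(u+2-k)$ for a $k$-gon. If $\Delta$ has $N$ vertices, it has $2N$ edges and $N+|S|$ two-dimensional faces. Dividing by $x^2$ gives

$$H=(u+2)^2-|S|(u+2)+N+\sum_{\text{2-faces}}(k-2-u)a_m-(u-2)\sum_{\text{edges}}\beta+\sum_{\text{vertices}}\kappa.\tag{4.2}$$

Here each 2-face is a $k$-gon with group $I_2(m)$.

To find $\beta$ and $\kappa$, compare coefficients of $x^2$ in $R_T-1=\sum_{\emptyset\ne U\subset T}e_U$, using the basis $x,x^2$ of $\mathbb Q(x)$ over $\mathbb Q(u)$.

For degrees $2,d,d'$ this gives $\beta=a_da_{d'}$. The nonzero cases are $A_3,B_3,H_3$:

$$\beta_A=a_3a_4=\frac1{u(u+1)},\qquad\beta_B=a_4a_6=\frac1{u^2-1},\qquad\beta_H=a_6a_{10}=\frac1{u^2-1}+\frac1{\lambda_+\lambda_-}.$$

For degrees $2,d,d',d''$, let $\sigma_i$ be the elementary symmetric functions of $a_d,a_{d'},a_{d''}$. Since $x^3=ux^2-x$, we get $\kappa=\sigma_2-u\sigma_3-\sum\beta$, summed over the four edges at the vertex. Thus $\kappa=0$ if there is a component $A_1$, and otherwise it is as follows.

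| Group | $d,d',d''$ | $\kappa$ |
|---|---|---|
| $I_2(m)\times I_2(m')$ | $2,m,m'$ | $a_ma_{m'}$ |
| $A_4$ | $3,4,5$ | $a_4(a_5-a_3)$ |
| $B_4$ | $4,6,8$ | $a_4(a_8-a_3)$ |
| $D_4$ | $4,4,6$ | $a_4(a_4-a_3)+a_4(a_6-a_3)-\beta_A$ |
| $F_4$ | $6,8,12$ | $\frac{\{2\}}{\{3\}\{4\}}+\frac1{\{3\}\{4\}\{6\}}$ |
| $H_4$ | $12,20,30$ | $a_4(a_4-a_3)+\eta$ |

Here

$$\eta=\frac{\{4\}}{\{2\}^2\{6\}}+\frac1{\{2\}\{3\}\{10\}}+\frac1{\{6\}\{10\}\{15\}}.$$

The rows $A_4,B_4,D_4$ follow at once from $ua_4=1$. For degrees $2,2i,2j,2k$, computing $x^{-1}R_T(x)-xR_T(1/x)$ in two ways gives

$$\sigma_2-u\sigma_3=1-\frac{\{i+j+k-2\}}{\{i\}\{j\}\{k\}}.$$

For both $F_4$ and $H_4$ the numerator is $\{2k-1\}=(x^{k-1}+x^{1-k})\{k\}-1$. The row $F_4$ then reduces to $\{3\}\{4\}-2\{4\}-x^5-x^{-5}=\{2\}$. The row $H_4$ reduces to

$$1-\frac{x^{14}+x^{-14}}{\{6\}\{10\}}=\frac1{\{3\}}+\frac1{\{5\}}+\frac1{\{2\}^2}+\frac{\{4\}}{\{2\}^2\{6\}}+\frac1{\{2\}\{3\}\{10\}}.$$

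To check this, put $y=u^2-2$ and multiply by $\{6\}\{10\}=(y+2)(y^2-1)(y^4-3y^2+1)$. Both sides become $2y^6+3y^5-8y^4-10y^3+8y^2+6y-2$.

### 4.2 Proof of Theorem 4

We regroup the three sums in (4.2) so that each group contributes nonnegatively to $H''$.

**Vertices.** Every $\kappa$ lies in $\mathcal K$, except that for $D_4$ we use $\kappa+\beta_A\in\mathcal K$. Each $D_4$ vertex passes $-\beta_A/3$ to each of its three $A_3$ edges.

**2-faces with $m\le6$.** By (4.1), both $(u+2)a_m$ and $(1-u)a_m$ are convex. Write

$$(k-2-u)a_m=\Big(\frac k3-1\Big)(u+2)a_m+k\cdot\frac{1-u}3\,a_m.$$

The face keeps the first term and passes $(1-u)a_m/3$ to each of its edges.

**Edges.** An edge with reducible group has $\beta=0$ and receives only convex terms. An $A_3$ edge receives $-\beta_A/3$ at most twice, and twice is the worst case. The totals for $A_3$, $B_3$ and $H_3$ are then

$$\begin{aligned}
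(2-u)\beta_A+\tfrac{1-u}3\,2a_3-\tfrac23\beta_A&=-\tfrac23+\tfrac1{3u}+\beta_A,\\
(2-u)\beta_B+\tfrac{1-u}3(a_3+a_4)&=-\tfrac23+\tfrac13\beta_A+\beta_B,\\
(2-u)\beta_H+\tfrac{1-u}3(a_3+a_5)&=-\tfrac23+\tfrac13\beta_A+\tfrac1{\lambda_+}\Big(\tfrac23+\tfrac1{3u}+\beta_B+\tfrac1{(u+1)\lambda_-}\Big).
\end{aligned}$$

Each is a constant plus a member of $\mathcal K$.

**2-faces with $m\ge7$.** If $k\ge4$, then $(k-2-u)a_m$ is convex by (4.1). Suppose $k=3$. The three vertex groups are $I_2(m)\times I_2(m_i)$, and the triangle has angles $\pi/m_i$.

Since $(a_ma_{m_i})''\ge a_m''a_{m_i}+a_ma_{m_i}''$, the vertex can give the first summand to this triangle. The second summand remains for its 2-face with group $I_2(m_i)$. So it suffices to prove

$$\Big(1-u+\sum_ia_{m_i}\Big)a_m''-2a_m'\ge0.\tag{4.3}$$

The triangle is hyperbolic, so the sorted triple $(m_i)$ dominates $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. For each of these three triples, $u^2\sum a_{m_i}$ is increasing in $u$ and equals $4$ at $u=2$. By (4.1), $a_j$ increases with $j$. Hence $\sum a_{m_i}\ge4/u^2\ge4/u-1$.

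The left side of (4.3) is therefore at least $-u^{-1}\big((u^2-4)a_m'\big)'$. Differentiating (4.1), and using $ua_m=1+a_ma_{m-2}$, gives

$$(u^2-4)a_m'=a_ma_{m-2}-1+m\Big(\frac{\sinh\theta}{\sinh(m\theta/2)}\Big)^2.$$

The right side is decreasing in $u$. This proves (4.3), and so $H''\ge2$. ∎

## 5. Negative poles

We use the published classification of compact Coxeter 4-polytopes with at most six facets. In this list, square brackets are Coxeter symbols.

- **Simplices** [L]. The diagrams are $[5,3,3,k]$ for $k=3,4,5$, the diagram $[5,3,3^{1,1}]$, and the 5-cycle with labels $4,3,3,3,3$.
- **Tetrahedral prisms** [K]. The four side facets form a diagram $L$, which is $[3,5,3]$, $[5,3,4]$, $[5,3^{1,1}]$, or a 4-cycle with labels $k,3,3,3$ for $k=4,5$. Each of the two base nodes either commutes with a subdiagram $B_3$ or $H_3$ of $L$, or is joined by simple edges to just the two ends of $L=[3,5,3]$. In $G_{66}$ both base nodes are of the second kind.
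- **Products of two triangles** [E]. Let $X_k$ be either the path $[2k,3]$ or the triangle with labels $k,3,3$. Mark the node that is not on the edge labelled $2k$ or $k$. In three diagrams, the marked nodes of two diagrams $X_4$ are joined by an edge labelled $4$. In the other four, the marked node of an $X_5$ is joined by simple edges to the middle of $[4,5]$ or to both ends of $[5,5]$.

**Theorem 6.** *For these groups, other than $G_{66}$, we have $0\le f\le1$ on the negative axis. The group $G_{66}$ has exactly four negative poles, all simple.*

*Proof.* By reciprocity and continuity, it suffices for the first claim to take $x<-1$. Put $\omega=-1/(1+x)>0$. The term of $T$ in (2.1) is $\prod_d(-1/[d])$, and

$$0<-\frac1{[d]}\le\frac{2\omega}d\quad(d\text{ even}),\qquad0<\frac1{[d]}\le\frac1{|x|}=\frac\omega{1+\omega}\quad(d\ge3\text{ odd}).$$

So a term is negative only if $W_T$ has exactly one odd degree.

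Let $I$ stand for any $I_2(m)$ with $m$ odd. A vertex $I\times I_2(d)$ with $d\ge4$ even has two edges $A_1\times I_2(d)$. Half of the term of each of these edges compensates the term of the vertex, so we may discard such vertices.

Let $i_j$ count the subsets of $S$ of type $A_1^j$. Count the remaining negative terms by

$$o_1=\#I,\qquad o_2=\#(I\times A_1)+\tfrac12\#A_3,\qquad o_3=\#(I\times A_1^2)+\tfrac12\#(A_3\times A_1).$$

Then $1/f\ge1+\sum_{j=1}^3\big(i_j-\frac\omega{1+\omega}o_j\big)\omega^j$, and hence

$$\frac1f\ge1+\frac{\omega^2}{1+\omega}(A+B\omega+C\omega^2),$$

where $A=i_1+i_2-o_1$, $B=i_2+i_3-o_2$ and $C=i_3-o_3$. We show that the quadratic is nonnegative.

**The general case.** All 2-faces are triangles or quadrilaterals. Let $\delta$ count the quadrilaterals with group $A_1^2$. We make three counts.

- Pairs of generators give $i_2+o_1\le\binom{|S|}2$. So $A\ge2i_2-9$.
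- The edges of the 2-faces with group $A_1^2$ give $3i_3+2o_2\le3i_2+\delta$. So $2B\ge5i_3-\delta-i_2$.
- The endpoints of the edges with group $A_1^3$ give $C\ge\frac12$, provided some vertex has group $B_3\times A_1$, $H_3\times A_1$ or $D_4$.

The list shows that such a vertex exists, except for $G_{66}$ and the three diagrams in the table below. When it exists, the list also shows that $6\le i_2\le14$ and $5i_3-\delta\ge2$. Indeed, $i_3\ge1$ and $\delta\le3$ for simplices and prisms, while $i_3\ge2$ and $\delta\le8$ for the products of triangles.

The quadratic is then at least $2i_2-9+(1-i_2/2)\omega+\omega^2/2$. This is positive, since its discriminant is $\big((i_2-10)^2-24\big)/4<0$.

**Three remaining diagrams.**

| Diagram | $i_1,i_2,i_3$ | $o_1,o_2,o_3$ | $A,B,C$ |
|---|---|---|---|
| two triangles $X_4$ | $6,8,0$ | $4,8,0$ | $10,0,0$ |
| triangle $X_5$ with $[4,5]$ | $6,9,3$ | $5,10,3$ | $10,2,0$ |
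| 5-cycle | $5,5,0$ | $4,\frac{11}2,0$ | $6,-\frac12,0$ |

For the 5-cycle, the unused positive term of $I_2(4)$ compensates one $A_3$ term, which raises $B$ to $0$. This proves the first claim.

**The group $G_{66}$.** Formula (4.2) reads

$$H=u^2-2u-(u-2)(2a_3+a_5+6\beta_A+2\beta_H)-4(u-1)a_3+4\kappa_{A_4}+4\kappa_{H_4}.$$

Put $u=-v$ with $v\ge2$. Since $\eta$ is even, this becomes

$$H(-v)=v^2+2v-7+\frac4{v^2}-\frac2v-\frac4{v+1}-\frac{2v+3}{v^2+v-1}+\Big(\frac4{v^3-2v-1}-\frac2{v^3-v}\Big)+4\eta(v).$$

The bracket is a power series in $1/v$ with nonnegative coefficients, so it is convex. So is $\eta$. The fraction $(2v+3)/(v^2+v-1)$ has positive residues with sum $2$, at poles below $0.62$. Also $(4/v^2-2/v)''=(24-4v)/v^4>-0.02$. The second derivative of $H(-v)$ is therefore at least

$$2-0.02-\frac8{27}-\frac4{1.38^3}>0.$$

At $v=2$ the value is $1/225$, and $H(-v)\to\infty$ as $v\to\infty$. At $v=2.01$, the terms other than $4\eta$ sum to less than $-0.701$, while $4\eta<4(0.16+0.014+1/900)<0.701$. So $H(-v)$ has exactly two zeros on $[2,\infty)$, both simple and both greater than $2$. They give exactly four negative poles of $f$, all simple. ∎
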